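\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[top=22mm, bottom=23mm, left=22mm, right=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{df}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{Odd edge-colourings with fewer colours for $K_8$ and all larger cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alon's work on linear graph codes leads to the following problem. How many colours are needed in an edge-colouring of $K_n$ if every copy of $K_t$ is to contain some colour an odd number of times? Write $r_{K_t}(n)$ for the answer. Yip proved that $r_{K_8}(n)\le \exp(O(\log^{2/3}n))$. The same bound has since been obtained for $K_9$ and $K_{12}$ by Li, Yan and Ye, and Zhang has proved that $r_{K_t}(n)\le\exp(O(\log^{1-1/t}n))$ for every $t$.

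We lower all of these exponents for $t\ge 8$. We show that $r_{K_t}(n)\le\exp(O(\sqrt{\log n\log\log n}))$ for $t=8,9,12,13$, and that for every $t\geq 8$ the exponent of $\log n$ can be taken to be $1-1/(\floor{\log_2t}-1)+o(1)$. With the slightly larger exponent $1-1/\floor{\log_2 t}+o(1)$, one can require a colour that appears exactly once.
\end{abstract}

\section{Introduction}

A graph on the vertex set $[n]$ can be regarded as a vector in $\F^{\binom{[n]}{2}}$, so that the sum of two graphs is their symmetric difference. Fix a graph $H$. Following Alon \cite{alon}, a \emph{linear $H$-code} is a subspace of $\F^{\binom{[n]}{2}}$ in which no member consists of a copy of $H$ together with isolated vertices. Let $d^{\mathrm{lin}}_H(n)$ be the largest proportion of all graphs on $[n]$ that such a code can contain. This density is governed by a colouring problem of Erd\H{o}s--Gy\'arf\'as type.

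\begin{df}
A subgraph of an edge-coloured $K_n$ is \emph{even-chromatic} if it meets every colour class in an even number of edges. The colouring is \emph{$H$-odd} if no copy of $H$ is even-chromatic, and $r_H(n)$ denotes the minimum number of colours in an $H$-odd colouring of $K_n$.
\end{df}

For each $H$ there are constants $c,C>0$ with
\begin{equation}\label{eq:codes}
d^{\mathrm{lin}}_H(n)\ge c\cdot r_H(n)^{-C};
\end{equation}
see \cite{alon,versteegen}. We are concerned with cliques $H=K_t$. A single colour is enough when $\binom t2$ is odd, so the cases of interest are $t\equiv0,1\pmod 4$.

Ge, Xu and Zhang \cite{gxz} conjectured that $r_{K_t}(n)=n^{o(1)}$ for every $t$. For $t=4$ this follows from a colouring of Cameron and Heath \cite{ch}. For $t=5$ it was proved in \cite{gxz} and by Bennett, Heath and Zerbib \cite{bhz}. Yip \cite{yip} gave the bound $\exp(O(\sqrt{\log n}))$ in both cases and settled $t=8$. His method was then carried two cases further by Li, Yan and Ye.

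\begin{thm}[Yip \cite{yip} for $t=8$; Li, Yan and Ye \cite{lyy} for $t=9,12$]\label{thm:yip}
If $t\in\{8,9,12\}$, then
\[
r_{K_t}(n)\le \exp\big(O(\log^{2/3}n)\big).
\]
\end{thm}

Very recently, the conjecture was proved in full.

\begin{thm}[Zhang \cite{zhang}]\label{thm:zhang}
For every fixed $t\ge4$,
\[
r_{K_t}(n)\le \exp\big(O(\log^{1-1/t}n)\big).
\]
\end{thm}

Our main result improves Theorem \ref{thm:yip}, and it improves Theorem \ref{thm:zhang} for every $t\ge 8$.

\begin{thm}\label{thm:main}
Let $t\ge8$ be fixed and put $h=\floor{\log_2t}-1$. Then
\[
r_{K_t}(n)\le\exp\Big(O\big((\log n)^{1-1/h}(\log\log n)^{1/h}\big)\Big).
\]
In particular, $r_{K_t}(n)\le\exp\big(O(\sqrt{\log n\log\log n})\big)$ for $t=8,9,12,13$.
\end{thm}

So the exponent $1/2$ of Yip's bounds for $K_4$ and $K_5$ persists up to $t=15$, and his exponent $2/3$ for $K_8$ persists up to $t=31$. In general, the gap between the exponent and $1$ has order $1/\log t$ in place of $1/t$. By (\ref{eq:codes}), we obtain denser codes.

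\begin{cor}
With $t$ and $h$ as in Theorem \ref{thm:main},
\[
d^{\mathrm{lin}}_{K_t}(n)\ge\exp\Big(-O\big((\log n)^{1-1/h}(\log\log n)^{1/h}\big)\Big).
\]
\end{cor}

The proof has two parts. The first is a new colouring that handles all cliques on at most $15$ vertices at once. The second is a linear-algebraic analysis of Yip's amalgamation, which shows that each further round of amalgamations doubles the order of the cliques that can be handled. In the analysis of \cite{zhang}, each round adds one vertex.

A logarithmic dependence on $t$ is also possible under a stronger requirement, studied in \cite{yip} and credited there to unpublished work of Radoi\v{c}i\'c, Axenovich and Conlon.

\begin{df}
A subgraph of an edge-coloured $K_n$ is \emph{unique-chromatic} if it meets some colour class in exactly one edge. The colouring is \emph{$H$-unique} if every copy of $H$ is unique-chromatic, and $u_H(n)$ denotes the minimum number of colours in an $H$-unique colouring of $K_n$.
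\end{df}

Conlon and Yip conjectured that $u_{K_t}(n)=n^{o(1)}$ for all $t$ (see \cite{yip}). A short arithmetic construction, independent of the rest of the paper, gives the following quantitative form of this statement.

\begin{prop}\label{prop:unique}
Let $t\ge4$ be fixed and put $h=\floor{\log_2t}$. There is an edge-colouring of $K_n$ with
\[
\exp\Big(O\big((\log n)^{1-1/h}(\log\log n)^{1/h}\big)\Big)
\]
colours which is $K_s$-unique for all $2\le s\le t$.
\end{prop}

In this colouring every $K_t$ receives at least $t-1$ colours, as one sees by repeatedly deleting an end of a uniquely coloured edge. The same bound therefore holds for the Erd\H{o}s--Gy\'arf\'as function $f(n,t,t-1)$ of \cite{eg}, for which Conlon, Fox, Lee and Sudakov \cite{cfls} obtained the exponent $1-1/(t-2)+o(1)$.

We do not know whether any of these exponents is optimal. The lower bound in \cite{versteegen} is only $r_{K_t}(n)=\Omega(\log n)$ for $t\equiv 0,1\pmod 4$, and we have not been able to answer the following question.

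\begin{ques}
Is there a constant $\gamma<1$ such that $r_{K_t}(n)\le\exp(O_t(\log^{\gamma}n))$ for all $t$?
\end{ques}

\textbf{Organisation of the paper.} Section \ref{sec:ind} sets up the induction and reduces Theorem \ref{thm:main} to four propositions. Section \ref{sec:obs} collects some linear algebra and proves the easiest of them. The colouring for cliques on at most $15$ vertices is given in Section \ref{sec:k8}. That section uses only Definition \ref{df:directed} and the paragraph after it, and it suffices for the bound on $r_{K_8}(n)$. Section \ref{sec:kt} contains the doubling step, and Section \ref{sec:unique} proves Proposition \ref{prop:unique}.

\textbf{Notation.} We write $\mathfrak c(c)$ for the number of colours of a colouring $c$. A subset of a finite set $X$ is identified with its indicator vector in $\F^X$, and a point $x$ with the set $\{x\}$. A vector is \emph{even} if it has even size. The \emph{support} $\supp V$ of a subspace $V\le\F^X$ is the union of its members. For a binary word $x$, the prefixes of lengths $i-1$ and $i$ are $x_{<i}$ and $x_{\le i}$. The first position at which two distinct words $x,y$ of equal length differ is $\beta(x,y)$. Logarithms without a base are natural, and implied constants may depend on $t$.

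\section{The inductive construction}\label{sec:ind}

It will be convenient for a colour to tell the two ends of an edge apart.

\begin{df}\label{df:directed}
A \emph{directed colouring} of a finite set $X$ is a function $c$ on $X\times X$ such that
\begin{enumerate}[label=(D\arabic*)]
\item $c(x,y)$ equals a special colour $*$ if and only if $x=y$;
\item the colour $\kappa=c(x,y)$ determines $c(y,x)$, which we call the \emph{reverse} of $\kappa$;
\item if $x\ne y$, then $c(x,y)\ne c(y,z)$ for every $z$.
\end{enumerate}
A set $S\subseteq X$ is \emph{even-chromatic} if every colour other than $*$ appears on an even number of pairs in $S\times S$. We call $c$ \emph{$K_{\le s}$-odd} if no set $S$ with $2\le|S|\le s$ is even-chromatic.
\end{df}

A directed colouring gives the ordinary edge-colouring $xy\mapsto\{c(x,y),c(y,x)\}$, which has at most $\mathfrak c(c)$ colours. By (D3), no colour other than $*$ is its own reverse. So the number of pairs in $S\times S$ of colour $\kappa\neq *$ equals the number of edges in $S$ of the corresponding ordinary colour, and the two meanings of even-chromatic agree.

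We use the amalgamation of Yip \cite{yip}, written for directed colourings. In a grid $A\times B$, the sets $\{a\}\times B$ are \emph{columns} and the sets $A\times\{b\}$ are \emph{rows}.

\begin{df}
Let $c$ and $d$ be directed colourings of $A$ and $B$. Their \emph{amalgamation} is the directed colouring of $A\times B$ given by
\[
c\otimes d\,\big((a,b),(a',b')\big)=
\begin{cases}
(c(a,a'),d(b,b'))&\text{if }a\ne a',\\
(\infty,b,b')&\text{if }a=a'\text{ and }b\ne b',\\
*&\text{if }a=a'\text{ and }b=b'.
\end{cases}
\]
Let $d^{[0]}$ be the directed colouring of a single point, and put $d^{[m]}=d^{[m-1]}\otimes d$ for $m\geq 1$. Thus $d^{[m]}$ is a directed colouring of $B^m$.
\end{df}

For $x\neq y$, the colour $d^{[m]}(x,y)$ is determined by the entries of $x$ and $y$ in their first differing coordinate, together with the colours $d(x_j,y_j)$ for $j\in[m]$. Hence
\begin{equation}\label{eq:count}
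\mathfrak c\big(d^{[m]}\big)\le|B|^2\,\mathfrak c(d)^m .
\end{equation}
The passage from $d$ to $d^{[m]}$ is the recursion used by Zhang \cite{zhang}, and it descends from the colourings of Mubayi \cite{mubayi} and of Conlon, Fox, Lee and Sudakov \cite{cfls}.

Our induction carries a second property along with oddness. Given a directed colouring $c$ of $X$ and a set $K$ of colours with $*\notin K$, put
\[
f_K(v,w)=\big|\{(x,y)\in v\times w: c(x,y)\in K\}\big| \bmod 2\qquad (v,w\subseteq X).
\]
This is a bilinear form on $\F^X$, and we call any such form a \emph{$c$-form}. The second property asks for a $c$-form whose restriction to a given subspace has rank one. It also keeps track of one extra point, which is needed for cliques of odd order.

\begin{df}
Let $V\le\F^X$ and $o\in X$. A $c$-form $f$ \emph{isolates $V$ at $o$} if there are a non-zero linear map $\mu:V\to\F$ and a constant $\alpha\in\F$ such that, for all $v,w\in V$,
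\[
f(v,w)=\mu(v)\mu(w),\qquad f(v,o)=\alpha\mu(v),\qquad f(o,v)=0.
\]
We call $c$ \emph{$s$-isolating} if such a form exists for every $o\in X$ and every non-zero subspace $V$ of even vectors with $|\supp V|\le s$.
\end{df}

The first two propositions below start the induction, and the last two provide the inductive step.

\begin{prop}\label{prop:delta}
For every $\ell\ge1$, there is a $3$-isolating directed colouring of $\{0,1\}^\ell$ with $2\ell+1$ colours.
\end{prop}

\begin{prop}\label{prop:fifteen}
Let $m\ge2$ and $\lambda=\lceil\log_2m\rceil$. There is a $K_{\le15}$-odd directed colouring of $\{0,1\}^{m^2\lambda}$ with $2^{O(m\lambda)}$ colours.
\end{prop}

\begin{prop}\label{prop:iso}
If $c$ is $(2s+1)$-isolating and $d$ is $s$-isolating, then $c\otimes d$ is $(2s+1)$-isolating.
\end{prop}

\begin{prop}\label{prop:odd}
If $c$ is $s$-isolating and $K_{\le2s+1}$-odd, and $d$ is $K_{\le s}$-odd, then $c\otimes d$ is $K_{\le2s+1}$-odd.
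\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a directed colouring \emph{$j$-good} if it is $(2^{j+1}-1)$-isolating and $K_{\le2^{j+2}-1}$-odd. The colouring of a single point is vacuously $j$-good for all $j$. If $c$ is $(j+1)$-good and $d$ is $j$-good, then $c\otimes d$ is $(j+1)$-good, by Proposition \ref{prop:iso} with $s=2^{j+1}-1$ and Proposition \ref{prop:odd} with $s=2^{j+2}-1$. So if $d$ is $j$-good, then $d^{[m]}$ is $(j+1)$-good for every $m$.

Fix $m\ge2$ and put $\lambda=\lceil\log_2m\rceil$. For each $j\ge2$ we construct a $j$-good colouring $c_j$ of $\{0,1\}^{m^j\lambda}$ with
\begin{equation}\label{eq:cj}
\log_2\mathfrak c(c_j)=O_j(m^{j-1}\lambda).
\end{equation}
Let $\delta$ be the colouring of $\{0,1\}^{m\lambda}$ from Proposition \ref{prop:delta}. By Proposition \ref{prop:iso}, $\delta^{[m]}$ is a $7$-isolating colouring of $\{0,1\}^{m^2\lambda}$. By (\ref{eq:count}), it has at most $4^{m\lambda}(2m\lambda+1)^m=2^{O(m\lambda)}$ colours. Let $c_2$ record both the colour under $\delta^{[m]}$ and the colour under the colouring of Proposition \ref{prop:fifteen}. Both of our properties survive when colour classes are subdivided, so $c_2$ is $2$-good. For $j\ge2$ put $c_{j+1}=c_j^{[m]}$. This colouring is $(j+1)$-good, and (\ref{eq:count}) gives
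\[
\log_2\mathfrak c(c_{j+1})\le2m^j\lambda+m\log_2\mathfrak c(c_j),
\]
which proves (\ref{eq:cj}).

Now let $n$ be large, and take the least $m$ with $m^h\lambda\ge\log_2n$. Then $m^h\lambda=O(\log n)$ and $\lambda=O(\log\log n)$. As $h\ge2$ and $t\le2^{h+2}-1$, the restriction of $c_h$ to any $n$ points gives a $K_t$-odd edge-colouring of $K_n$. Hence
\[
\log r_{K_t}(n)=O(m^{h-1}\lambda)=O\big((m^h\lambda)^{1-1/h}\lambda^{1/h}\big)=O\big((\log n)^{1-1/h}(\log\log n)^{1/h}\big).\qedhere
\]
\end{proof}

\section{Observations on forms}\label{sec:obs}

The following facts are immediate from the definitions.

\begin{obs}\label{obs:forms}
A set $S$ is even-chromatic under $c$ if and only if $f(S,S)=0$ for every $c$-form $f$. If $f$ is a $c$-form, then so is its transpose $(v,w)\mapsto f(w,v)$, and $f(o,o)=0$ for every point $o$.
\end{obs}

\begin{proof}[Proof of Proposition \ref{prop:delta}]
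For distinct $x,y\in\{0,1\}^\ell$ put $\delta(x,y)=(\beta,x_\beta)$, where $\beta=\beta(x,y)$. With $*$ on the diagonal, this is a directed colouring with $2\ell+1$ colours.

Let $V$ be a non-zero space of even vectors with $|\supp V|\le3$, and let $o\in\{0,1\}^\ell$. For a word $p$ and $v\in V$, let $\mu_p(v)\in\F$ be the parity of the number of members of $v$ that begin with $p$. Let $i$ be the least length of a word $p$ for which $\mu_p$ is non-zero on $V$. We have $i\ge1$, since the vectors of $V$ are even.

By the minimality of $i$, a word of length $i-1$ cannot be a prefix of exactly one point of $\supp V$. As $|\supp V|\le3$, all points of $\supp V$ therefore share one prefix $p$ of length $i-1$. Since $\mu_p=0$, the maps $\mu_{p0}$ and $\mu_{p1}$ coincide. Call this map $\mu$; it is non-zero by the choice of $i$.

Choose $\varepsilon\in\{0,1\}$ so that $o$ does not begin with $p\varepsilon$, and let $f$ be the form of the single colour $(i,\varepsilon)$. For $v,w\in V$ we have $f(v,w)=\mu(v)\mu(w)$ and $f(o,v)=0$. Also $f(v,o)=\alpha\mu(v)$, where $\alpha=1$ exactly when $o$ begins with $p$.
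\end{proof}

In the rest of this section, $c$ and $d$ are directed colourings of $A$ and $B$. For $v\subseteq A\times B$ and $b\in B$, put $v_b=\{a:(a,b)\in v\}$. Let $\pi_Av\subseteq A$ index the columns that meet $v$ in an odd number of points, and let $\pi_Bv\subseteq B$ index the rows that do so. These maps are linear, and $\pi_Av=\sum_bv_b$.

\begin{obs}\label{obs:amalg}
Let $f$ be a $c$-form, let $g$ be a $d$-form and let $b\in B$. Each of the following functions of $(v,w)$ is a $(c\otimes d)$-form:
\begin{enumerate}[label=\alph*)]
\item $f(\pi_Av,\pi_Aw)$ and $g(\pi_Bv,\pi_Bw)$;
\item $\sum_{b',b''\in B}f(v_{b'},w_{b''})\,g(b',b'')$;
\item $e_b(v,w)=\sum_{a\in A}\sum_{b'\ne b}v(a,b)\,w(a,b')$.
\end{enumerate}
\end{obs}

Indeed, (a) and (b) hold because the colour of $((a,b),(a',b'))$ determines both $c(a,a')$ and $d(b,b')$. The form $e_b$ is that of the set of colours $\{(\infty,b,b'):b'\ne b\}$.

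The next lemma is the reason for considering isolating colourings. It lets us discard the first coordinate and work with $d$ alone.

\begin{lem}\label{lem:contract}
Let $c$ be $s$-isolating and let $o=(a_0,b_0)\in A\times B$. Let $V\le\F^{A\times B}$ be a non-zero subspace on which $\pi_A$ and $\pi_B$ vanish, and whose support meets at most $s$ columns. Then there are a non-zero linear map $v\mapsto\hat v$ from $V$ to $\F^B$ and a constant $\alpha\in\F$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item Each $\hat v$ is even, and it consists of indices of rows that meet $v$.
\item For every $d$-form $g$ there is a $(c\otimes d)$-form $F$ such that, for all $v,w\in V$,
\[
F(v,w)=g(\hat v,\hat w),\qquad F(v,o)=\alpha\, g(\hat v,b_0),\qquad F(o,v)=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $U\le\F^A$ be spanned by the vectors $v_b$ with $v\in V$ and $b\in B$. It is non-zero and $|\supp U|\le s$. Its vectors are even because $\pi_B$ vanishes on $V$. Let $f$ isolate $U$ at $a_0$, with map $\mu$ and constant $\alpha$, and put
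\[
\hat v=\{b\in B:\mu(v_b)=1\}.
\]
The map $v\mapsto\hat v$ is linear, and it is non-zero because the vectors $v_b$ span $U$. Modulo $2$, the size of $\hat v$ is $\sum_b\mu(v_b)=\mu(\pi_Av)=0$. This gives (a). For (b), let $F$ be the form in Observation \ref{obs:amalg}(b), and substitute $f(v_{b'},w_{b''})=\mu(v_{b'})\mu(w_{b''})$, $f(v_{b'},a_0)=\alpha\mu(v_{b'})$ and $f(a_0,v_{b''})=0$.
\end{proof}

\section{A $K_8$-odd edge-colouring with $e^{O(\sqrt{\log n\log\log n})}$ colours}\label{sec:k8}

This section is devoted to the following statement.

\textbf{Proposition \ref{prop:fifteen}.} \textit{Let $m\ge2$ and $\lambda=\lceil\log_2m\rceil$. There is a $K_{\le15}$-odd directed colouring of $\{0,1\}^{m^2\lambda}$ with $2^{O(m\lambda)}$ colours.}

The idea is as follows. The colour of a pair $(x,y)$ contains a short record of letters of $x$ and $y$, and the value at $x$ of a hash function indexed by that record. If $(x,y)$ and $(\bar x,\bar y)$ have the same colour, then $x$ and $\bar x$ collide under this hash function. Two vertices collide for fewer than $m$ records, each involving up to $m$ positions. We cannot afford to let the colour of $(x,\bar x)$ display the letters at all these positions. It displays only those at which two of the records first differ, and there are fewer than $m$ of them. In a small even-chromatic set, this will be enough to single out one pair $(x,\bar x)$.

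Put $L=m^2\lambda$. A \emph{record} is a set of at most $m$ triples $(i,\varepsilon,\varepsilon')\in[L]\times\{0,1\}^2$ with distinct \emph{positions} $i$. There are at most $(5L)^m$ records. Put $q=(5L)^m4^{m\lambda}$, so that $q=2^{O(m\lambda)}$.

We need two families of hash functions. The first is applied to prefixes, in the spirit of Schulman's tree codes \cite{schulman}.

\begin{lem}\label{lem:hash}
There are functions $\phi_i:\{0,1\}^{i-1}\to[q]$ for $i\in[L]$, and $\psi_R:\{0,1\}^L\to[q]$ for each record $R$, such that for all distinct $x,y\in\{0,1\}^L$,
\begin{enumerate}[label=\alph*)]
\item fewer than $m$ positions $i>\beta(x,y)$ satisfy $\phi_i(x_{<i})=\phi_i(y_{<i})$;
\item fewer than $m$ records $R$ satisfy $\psi_R(x)=\psi_R(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose all values of all the functions independently and uniformly at random. Fix $x\ne y$, and note that $x_{<i}\ne y_{<i}$ whenever $i>\beta(x,y)$. Each of (a) and (b) concerns at most $(5L)^m$ independent events of probability $1/q$. So each fails for this pair with probability at most $((5L)^m/q)^m=4^{-L}$. As $2\binom{2^L}{2}4^{-L}<1$, some choice works for all pairs.
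\end{proof}

Fix such functions. For distinct words $x,y$ of the same length $j\le L$, write $\beta=\beta(x,y)$ and define
\[
R(x,y)=\{(i,x_i,y_i):\beta\le i\le j,\ \phi_i(x_{<i})=\phi_i(y_{<i})\},\qquad c_0(x,y)=\big(R(x,y),\phi_\beta(x_{<\beta})\big).
\]
Put $c_0(x,x)=*$. By Lemma \ref{lem:hash}(a), $R(x,y)$ is a record. Its triple of least position is $(\beta,x_\beta,y_\beta)$, and it follows that $c_0$ is a directed colouring of $\{0,1\}^j$ for each $j$. Moreover,
\begin{equation}\label{eq:trunc}
c_0(x,y)\text{ determines }c_0(x_{\le i},y_{\le i})\text{ for every }i\le j.
\end{equation}
Indeed, the latter colour is $*$ if $i<\beta$, and otherwise it is obtained by deleting the triples with positions beyond $i$.

For distinct records $R,R'$, let $\dv(R,R')$ be the least position of a triple in $R\triangle R'$. For distinct $x,y\in\{0,1\}^L$, define
\begin{align*}
\Lambda(x,y)&=\{\emptyset\}\cup\{R:\psi_R(x)=\psi_R(y)\},\\
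W(x,y)&=\{\dv(R,R'):R,R'\in\Lambda(x,y),\ R\ne R'\}.
\end{align*}
By Lemma \ref{lem:hash}(b), $|\Lambda(x,y)|\le m$. Consider the number of distinct restrictions of the members of $\Lambda(x,y)$ to the positions $1,\dots,i$. As $i$ runs from $0$ to $L$, this number grows from $1$ to $|\Lambda(x,y)|$, and it grows strictly at each $i\in W(x,y)$. Hence $|W(x,y)|<m$.

Our colouring of $\{0,1\}^L$ is given by $c(x,x)=*$ and, for $x\neq y$,
\[
c(x,y)=\Big(c_0(x,y),\ \ \psi_{R(x,y)}(x),\ \ \psi_{R(y,x)}(y),\ \ \{(i,x_i,y_i):i\in W(x,y)\}\Big).
\]
Since $W(x,y)=W(y,x)$, this is a directed colouring. Its last component is a record, so
\[
\mathfrak c(c)\le(5L)^{2m}q^3+1=2^{O(m\lambda)}.
\]

We first describe the small sets that are even-chromatic under $c_0$. For $S\subseteq\{0,1\}^j$ and $0\le i\le j$, let $O_i(S)$ be the set of words of length $i$ that are prefixes of an odd number of members of $S$.

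\begin{lem}\label{lem:structure}
Let $S\subseteq\{0,1\}^j$ be even-chromatic under $c_0$, with $|S|\ge2$.
\begin{enumerate}[label=\alph*)]
\item We have $|S|\ge8$.
\item If $|S|\le15$, then there are a position $b$ and four distinct words $p,p',\bar p,\bar p'$ of length $b-1$ such that
\[
\phi_b(p)=\phi_b(p')\ne\phi_b(\bar p)=\phi_b(\bar p'),\qquad c_0(p,p')=c_0(\bar p,\bar p'),
\]
and $O_b(S)$ consists of the eight one-letter extensions of these words and at most one further word $z$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $O_i=O_i(S)$. Let $\kappa\ne*$ be a colour. By (\ref{eq:trunc}), an even number of pairs $(x,y)\in S\times S$ satisfy $c_0(x_{\le i},y_{\le i})=\kappa$. Modulo $2$, this number equals the number of pairs of colour $\kappa$ in $O_i\times O_i$. So every $O_i$ is even-chromatic.

We have $|O_0|\le1$ and $O_j=S$. Let $b\geq 1$ be least with $|O_b|\ge2$. A word of length $b-1$ has exactly one extension in $O_b$ if it lies in $O_{b-1}$, and has none or two otherwise. Therefore $O_b$ consists of the words $p0,p1$ for $p$ in some non-empty set $P\subseteq\{0,1\}^{b-1}$, and at most one further word $z$. Note that $2|P|\le|O_b|\le|S|$.

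Let $G$ be the graph on $P$ in which distinct $p,p'$ are adjacent if $\phi_b(p)=\phi_b(p')$. It is a disjoint union of cliques. For $p\in P$, the colour $c_0(p0,p1)=(\{(b,0,1)\},\phi_b(p))$ appears in $O_b$ exactly on the pairs $(p'0,p'1)$ with $p'$ in the clique of $p$. So each of these cliques has even order.

Choose $\varepsilon\in\{0,1\}$, different from the last letter of $z$ if $z$ exists. The pairs of distinct words of $O_b$ whose records contain $(b,\varepsilon,\varepsilon)$ are exactly the pairs $(p\varepsilon,p'\varepsilon)$ with $p,p'$ adjacent in $G$. Two such pairs have the same colour if and only if the corresponding pairs $(p,p')$ do. Consequently,
\begin{equation}\label{eq:G}
\text{each colour of $c_0$ appears on an even number of ordered adjacent pairs of $G$.}
\end{equation}
As no colour of an adjacent pair is its own reverse, $G$ has an even number of edges. A clique of order $2r$ has $r(2r-1)\equiv r\pmod2$ edges, so $|P|/2$ is even. Thus $|P|$ is a positive multiple of $4$, and $|S|\ge8$. This proves (a), for words of every length.

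If $|S|\le15$, then $|P|=4$. If $G$ were complete, then $P$ would be even-chromatic by (\ref{eq:G}), contrary to (a). So $G$ consists of two disjoint edges $pp'$ and $\bar p\bar p'$. Since $c_0(p,p')\ne c_0(p',p)$, (\ref{eq:G}) allows us to name the ends of the second edge so that $c_0(p,p')=c_0(\bar p,\bar p')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fifteen}]
Suppose that $S\subseteq\{0,1\}^L$ is even-chromatic under $c$, with $2\le|S|\le15$. As $\binom{15}2$ is odd, we have $|S|\le14$. The set $S$ is also even-chromatic under $c_0$. Take $b,p,p',\bar p,\bar p'$ and, if it exists, $z$ from Lemma \ref{lem:structure}. Put $a=\beta(p,p')=\beta(\bar p,\bar p')$. Then $a<b$ and $p_a=\bar p_a\ne p'_a=\bar p'_a$.

\textbf{Step 1: finding a cell of size two.}

Partition $S$ into four \emph{cells} according to the letters in positions $a$ and $b$. Each of the four patterns of letters is carried by exactly two of the eight extensions of $p,p',\bar p,\bar p'$. So a cell has even size at least $2$, unless its pattern is that of $z$, in which case it has odd size at least $3$. Since $4+4+4+3>|S|$, some cell has exactly two members.

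After exchanging the primed and unprimed words if necessary, this cell is $\{x,\bar x\}$, where $x_{\le b}=p\eta$ and $\bar x_{\le b}=\bar p\eta$ for some $\eta\in\{0,1\}$. Recall that $\phi_b(p)\ne\phi_b(\bar p)$. After exchanging the barred and unbarred words if necessary, we may also assume that
\begin{equation}\label{eq:z}
\phi_b(z_{<b})\ne\phi_b(p)\quad\text{if $z$ exists.}
\end{equation}

\textbf{Step 2: finding two records on which $x$ and $\bar x$ collide.}

Fix $\theta\in\{0,1\}$ and put $\kappa_\theta=c_0(p\eta,p'\theta)$. The record of this colour is
\begin{equation}\label{eq:rec}
R(p,p')\cup\{(b,\eta,\theta)\},
\end{equation}
and its least position is $a$. If $w\in O_b(S)$ satisfies $c_0(p\eta,w)=\kappa_\theta$, then $w_{<b}\ne p$, $\phi_b(w_{<b})=\phi_b(p)$ and $w_b=\theta$. By (\ref{eq:z}), the only such word is $p'\theta$. It follows that the set
\[
Y_\theta=\{y\in S:c_0(x_{\le b},y_{\le b})=\kappa_\theta\}
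\]
has odd size. By (\ref{eq:trunc}), whether a point $y\in S$ lies in $Y_\theta$ depends only on $c(x,y)$. So there is $y\in Y_\theta$ such that the colour $c(x,y)$ appears an odd number of times on $\{x\}\times S$. As $S$ is even-chromatic, there is a pair $(x',y')\in S\times S$ with $x'\ne x$ and $c(x',y')=c(x,y)$.

Put $R_\theta=R(x,y)=R(x',y')$. The restriction of $R_\theta$ to the positions $1,\dots,b$ is the record (\ref{eq:rec}), which has triples in positions $a$ and $b$. So $x'$ lies in the cell of $x$, which forces $x'=\bar x$. The second component of $c$ now gives $\psi_{R_\theta}(x)=\psi_{R_\theta}(\bar x)$. Hence $R_0,R_1\in\Lambda(x,\bar x)$.

\textbf{Step 3: the colour of $(x,\bar x)$ appears once.}

From (\ref{eq:rec}) we read off $\dv(\emptyset,R_0)=a$ and $\dv(R_0,R_1)=b$. Thus $a,b\in W(x,\bar x)$. By the last component of $c$, any pair in $S\times S$ of colour $c(x,\bar x)$ has both of its members in the cell $\{x,\bar x\}$. Since $c(\bar x,x)\ne c(x,\bar x)$, this colour appears exactly once on $S\times S$. This contradicts the assumption that $S$ is even-chromatic.
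\end{proof}

\section{A $K_t$-odd edge-colouring for larger $t$}\label{sec:kt}

To complete the proof of Theorem \ref{thm:main}, it remains to prove the two propositions on amalgamations. As before, $c$ and $d$ are directed colourings of $A$ and $B$.

\textbf{Proposition \ref{prop:iso}.} \textit{If $c$ is $(2s+1)$-isolating and $d$ is $s$-isolating, then $c\otimes d$ is $(2s+1)$-isolating.}

\begin{proof}
Let $V\le\F^{A\times B}$ be a non-zero space of even vectors with $|\supp V|\le2s+1$, and let $o=(a_0,b_0)$.

\textbf{Case 1:} $\pi_AV\ne0$.

The space $\pi_AV$ consists of even vectors, and its support has size at most $2s+1$. Let $f$ be a $c$-form that isolates it at $a_0$. Then the form $f(\pi_Av,\pi_Aw)$ isolates $V$ at $o$.

\textbf{Case 2:} $\pi_AV=0$, and some row meets $\supp V$ in exactly one point $x=(a,b)$.

Put $\mu(v)=v(x)$, which is a non-zero linear map on $V$. For $w\in V$ and $a'\in A$, the condition $\pi_Aw=0$ gives $\sum_{b'\ne b}w(a',b')=w(a',b)$. So the form $e_b$ of Observation \ref{obs:amalg} satisfies
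\[
e_b(u,w)=\sum_{a'\in A}u(a',b)\,w(a',b)=u(x)\mu(w)\qquad\text{for all }u\in\F^{A\times B}\text{ and }w\in V.
\]
Also $e_b(v,o)=e_b(x,o)\mu(v)$ for $v\in V$. If $o\ne x$, these identities show that $e_b$ isolates $V$ at $o$. If $o=x$, they give $e_b(v,o)=0$ and $e_b(o,v)=\mu(v)$, so the transpose of $e_b$ isolates $V$ at $o$.

\textbf{Case 3:} $\pi_AV=0$, and no row meets $\supp V$ in exactly one point.

Now $\supp V$ meets at most $s$ rows. If $\pi_BV\ne0$, let $g$ be a $d$-form that isolates $\pi_BV$ at $b_0$. Then the form $g(\pi_Bv,\pi_Bw)$ isolates $V$ at $o$.

If $\pi_BV=0$, apply Lemma \ref{lem:contract} with $2s+1$ in place of $s$. The image $\hat V$ of $V$ is a non-zero space of even vectors with $|\supp\hat V|\le s$. Let $g$ be a $d$-form that isolates $\hat V$ at $b_0$, with map $\nu$ and constant $\alpha'$. The corresponding form $F$ isolates $V$ at $o$, with map $v\mapsto\nu(\hat v)$ and constant $\alpha\alpha'$.
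\end{proof}

\textbf{Proposition \ref{prop:odd}.} \textit{If $c$ is $s$-isolating and $K_{\le2s+1}$-odd, and $d$ is $K_{\le s}$-odd, then $c\otimes d$ is $K_{\le2s+1}$-odd.}

The proof begins by passing to the columns of odd size, a step that also appears in \cite{lyy} and \cite{zhang}.

\begin{proof}
Suppose that $S\subseteq A\times B$ is even-chromatic under $c\otimes d$, with $2\le|S|\le2s+1$. By Observations \ref{obs:forms} and \ref{obs:amalg}(a), $\pi_AS$ is even-chromatic under $c$ and $\pi_BS$ is even-chromatic under $d$. In particular, $|\pi_AS|\le1$.

Let $S'$ consist of the points of $S$ whose columns meet $S$ in an even number of points. Then $\pi_AS'=0$, and $S\setminus S'$ lies within one column. For $b\in B$, the value $e_b(S,S)$ is the parity of the number of points of $S'$ in row $b$. This value is zero, so $\pi_BS'=0$. It follows that $|\pi_BS|=|S\setminus S'|$.

We claim that $|S\setminus S'|\le1$. If not, then each point $(a,b)$ of $S\setminus S'$ lies in a pair of colour $(\infty,b,b')$ for some $b'$. This colour must appear again in another column, so row $b$ contains a point of $S'$. Hence $|S\setminus S'|\le|S'|$, and $2\le|\pi_BS|\le s$. This is impossible, as $d$ is $K_{\le s}$-odd.

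We may therefore write $S=S'+\gamma o$, where $\gamma\in\F$ and $o=(a_0,b_0)$ is a point. The set $S'$ is non-empty, and it meets every row and every column in an even number of points. So it meets at most $s$ rows and at most $s$ columns. Apply Lemma \ref{lem:contract} to the space spanned by $S'$, and let $T\subseteq B$ be the image of $S'$. Then $T$ is non-empty and even, and $2\le|T|\le s$. For every $d$-form $g$, the corresponding form $F$ gives
\begin{equation}\label{eq:final}
0=F(S,S)=g(T,T)+\alpha\gamma\,g(T,b_0).
\end{equation}
Since $d$ is $K_{\le s}$-odd, some colour $\kappa\ne*$ appears an odd number of times on $T\times T$, and so does its reverse. Apply (\ref{eq:final}) to the form of $\kappa$ and to the form of its reverse. In both cases $g(T,b_0)=1$. So there are $b,b'\in T$ with $d(b,b_0)=\kappa=d(b_0,b')$, which contradicts (D3).
\end{proof}

\section{A $K_t$-unique edge-colouring}\label{sec:unique}

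Finally, we give the arithmetic construction.

\textbf{Proposition \ref{prop:unique}.} \textit{Let $t\ge4$ be fixed and put $h=\floor{\log_2t}$. There is an edge-colouring of $K_n$ with $\exp(O((\log n)^{1-1/h}(\log\log n)^{1/h}))$ colours which is $K_s$-unique for all $2\le s\le t$.}

\begin{proof}
Let $n$ be large and put $m=\lceil(\log n/\log\log n)^{1/h}\rceil$. For distinct $x,y\in[n]$, let $p=p(x,y)$ be the least prime that does not divide $x-y$, and let $r$ be the largest integer such that $r^m$ divides $x-y$. Put $M=r\,p^{m^{h-1}}$, and give the edge $xy$ the colour
\[
\big(p,\ r,\ \{x\bmod M,\ y\bmod M\}\big).
\]
We have $r\le n^{1/m}$. The product of the primes below $p$ is at most $n$, so $p=O(\log n)$ by Chebyshev's estimate. The logarithm of the number of colours is therefore
\[
O\big(m^{-1}\log n+m^{h-1}\log\log n\big)=O\big((\log n)^{1-1/h}(\log\log n)^{1/h}\big).
\]

Let $S\subseteq[n]$ have at least two members and suppose that the clique on $S$ is not unique-chromatic.

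\textbf{Claim.} Let $0\le j\le h$, let $q$ be a positive integer, and let $C$ be the intersection of $S$ with a residue class modulo $q$. If $C$ contains distinct $x,y$ with $q^{m^j}\mid x-y$, then $|C|\ge2^{j+1}$.

With $q=1$ and $j=h$, the claim gives $|S|\ge2^{h+1}>t$, which proves the proposition.

We prove the claim by induction on $j$, the case $j=0$ being clear. Let $j\ge1$. Among the pairs $x,y\in C$ as in the claim, choose one for which $p=p(x,y)$ is largest, and let $r$ and $M$ be as above. Since $(q^{m^{j-1}})^m$ divides $x-y$, we have $q^{m^{j-1}}\mid r$. Some other edge $x'y'$ in $S$ has the same colour as $xy$. Name its ends so that $x'\equiv x$ and $y'\equiv y\pmod M$.

Suppose that $x'=x$, so that $y'\ne y$. Both $x-y$ and $x-y'$ are divisible by $r^m$ and by every prime below $p$. So the same is true of $y-y'$, which is also divisible by $p$. Then $y,y'\in C$ and $q^{m^j}\mid y-y'$, while $p(y,y')>p$. This contradicts the choice of $x,y$. Hence $x'\ne x$, and likewise $y'\ne y$.

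The number $(pq)^{m^{j-1}}$ divides $M$, so it divides both $x-x'$ and $y-y'$. By induction, the classes of $x$ and of $y$ modulo $pq$ each contain at least $2^j$ members of $S$. All these members lie in $C$, and the two classes are distinct because $p\nmid x-y$. Therefore $|C|\ge2^{j+1}$.
\end{proof}

\end{document}
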